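\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Gaeta triangles of sheaves on the projective plane via free resolutions of exceptional bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dictionary of Leal, Lozano Huerta and Ryan between the Gaeta triangle of a sheaf on the plane and its minimal free resolution. The proof rests on the shape of the free resolution of a single exceptional bundle, and it applies to every sheaf, general or not. We also show by example that the converse implication needs a generality hypothesis, which the original proof uses but the original statement omits, and we identify this hypothesis exactly.
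\end{abstract}

\maketitle

\section{Introduction}

\noindent
Our goal is to give a short proof of the main theorem of Leal, Lozano Huerta and Ryan \cite[Theorems A and 3.2]{LLR21}, which compares two resolutions of a sheaf on $\PP^2$.

\medskip\noindent
Let $M(\xi)$ be a moduli space of semistable sheaves on $\PP^2$ of Picard rank two. A general $U\in M(\xi)$ has a minimal free resolution with the Gaeta Betti diagram. Coskun, Huizenga and Woolf \cite[\S 5]{CHW} computed the effective cone of $M(\xi)$ from a second resolution of the general sheaf,
\begin{equation}\label{res}
0\longrightarrow K\longrightarrow F\longrightarrow U\longrightarrow 0 .
\end{equation}
Its terms are sums of exceptional bundles. If $\gamma=\alpha\cdot\beta$ is the controlling exceptional slope of $\xi$ and $m=|\chi(E_{-\gamma},\xi)|$, they are
\[
\begin{array}{llll}
\text{(a)} & K=E_{-\alpha-3}^{a}, & F=E_{-\beta}^{b}\oplus E_{-\gamma}^{m}, & \text{if }\chi(E_{-\gamma},\xi)>0,\\[1mm]
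\text{(b)} & K=E_{-\gamma-3}^{m}\oplus E_{-\alpha-3}^{a}, & F=E_{-\beta}^{b}, & \text{if }\chi(E_{-\gamma},\xi)<0,\\[1mm]
\text{(c)} & K=E_{-\alpha-3}^{a}, & F=E_{-\beta}^{b}, & \text{if }\chi(E_{-\gamma},\xi)=0,
\end{array}
\]
where $a,b\ge 0$ are determined by $\xi$. Rewritten in the derived category, \eqref{res} is called the \textit{Gaeta triangle} of $U$.

\medskip\noindent
\textbf{Question:} \textit{How does the minimal free resolution of a sheaf detect whether it has a Gaeta triangle?}

\medskip\noindent
Let $\zeta$ be the character of $E_{-\gamma}^m$ in case (a), of the cokernel $W$ of an injection $E_{-\alpha-3}^a\to E_{-\beta}^b$ in case (b), and of $E_{-\beta}^b$ in case (c).

\begin{thmA}
A sheaf $U$ with character $\xi$ has a Gaeta triangle if and only if its minimal free resolution has the Gaeta Betti diagram and its map reduces, by row and column operations, to
\begin{equation}\label{block}
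\left(\begin{array}{c|c}0&M''\\ \hline M'&*\end{array}\right),
\end{equation}
where $\coker M'$ has character $\zeta$ and the blocks $M'$, $M''$ are general. In this situation $M'$ is the map of the minimal free resolution of $E_{-\gamma}^m$ in case \textup{(a)}, of such a sheaf $W$ in case \textup{(b)}, and of $E_{-\beta}^b$ in case \textup{(c)}.
\end{thmA}

\noindent
Here ``general'' refers to two explicit dense open sets of matrices, described in Theorem \ref{main}. Nothing is required of the block $*$, and $U$ need not be general or even stable.

\medskip\noindent
\textbf{The statement.} The ``only if'' part is that of \cite{LLR21}, where it is proved for general $U$. The ``if'' part is printed there with no generality hypothesis, although its proof \cite[\S 3.4]{LLR21} takes both factors of the triangle to be general. We do not prove the printed version, because it is false: Section \ref{examples} gives a counterexample in each of the three cases. In a later paper \cite[Theorem 1.2]{LLR24}, the same authors restate the theorem with conditions on both blocks. Theorem \ref{main} contains parts (a)--(c) of that statement, and shows that those conditions are open and dense.

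\medskip\noindent
\textbf{The proof.} The idea of obtaining the free resolution of $U$ as a mapping cone belongs to \cite{LLR21}, and it is also the strategy of \cite{LLR24}. The difficulty is to see that the cone is minimal and has the Gaeta diagram. In \cite[\S\S 3.1--3.3]{LLR21} this is done case by case, by matching the Betti numbers of a general $U$ with those of the two factors of its triangle. That requires Riemann--Roch inequalities involving the irrational endpoints of the interval controlled by $E_\gamma$, as well as the generality of a factor whose rank may be $0$ or $1$. (Our detailed comparison is with that proof; from \cite{LLR24} we take the statement and the outline in its introduction.)

\medskip\noindent
We instead look at one exceptional bundle at a time. After a twist its resolution involves only $\OO$, $\OO(-1)$ and $\OO(-2)$, and the side on which $\OO(-1)$ occurs is decided by comparing its slope with $\frac12$. The three slopes behind \eqref{res} straddle $\frac12$ only when the outer two belong to line bundles. Hence no line bundle occurs on both sides of the cone, and minimality is automatic. No estimate on $\xi$ enters, and the argument never uses the definition of the controlling slope.

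\medskip\noindent
The ingredients have precedents. The conclusion of Lemma \ref{exc} is the known Gaeta resolution of an exceptional bundle, and the vanishing in its proof is a special case of a theorem of Dr\'ezet \cite{D}; see also \cite{CHK}. We prove it directly. Formula \eqref{ext}, and its use to exclude common summands and to produce open orbits, are standard for two-term complexes over finite-dimensional algebras; see \cite{DF} and \cite[\S 3]{EJR}.

\section*{Organization of the paper}
\noindent
Section \ref{prelim} lists the standard facts we use. Section \ref{proof} states Theorem A precisely, as Theorem \ref{main}, and proves it. Section \ref{examples}, which the proof does not need, contains the counterexamples.

\section{Preliminaries}\label{prelim}

\noindent
The ground field is $\mathbb{C}$ and sheaves are coherent. We write $\OO$, $\TT$ and $\Omega$ for the structure sheaf, the tangent bundle and the cotangent bundle of $\PP^2$.

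\subsection{Exceptional bundles}\label{excprelim}
We refer to \cite{DL,D} and \cite[\S\S 2, 5]{CHW}. In terms of rank, slope and discriminant, Riemann--Roch reads
\[
\chi(V,V')=r(V)\,r(V')\big(P(\mu(V')-\mu(V))-\Delta(V)-\Delta(V')\big),\qquad P(x)=\tfrac12(x+1)(x+2).
\]
An \textit{exceptional} bundle is a stable bundle $E$ with $\Ext^1(E,E)=0$. It has $\Delta(E)=\frac12(1-r(E)^{-2})<\frac12$, and its twists and its dual are exceptional. It is determined by its slope $\nu$ and denoted by $E_\nu$.

\medskip\noindent
The exceptional slopes are the values of an increasing function $\epsilon$ on $\ZZ[\frac12]$ which is the identity on $\frac12\ZZ$. For $\gamma\in\ZZ$, the notation $\gamma=\alpha\cdot\beta$ means $\alpha=\gamma-1$ and $\beta=\gamma+1$. Otherwise it means
\[
\alpha=\epsilon\big(\tfrac{p}{2^q}\big),\qquad \gamma=\epsilon\big(\tfrac{2p+1}{2^{q+1}}\big),\qquad \beta=\epsilon\big(\tfrac{p+1}{2^q}\big),\qquad q\ge0 .
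\]
If $q=0$, then $\alpha$ and $\beta$ are consecutive integers. If $q\geq1$, then $\alpha<\gamma<\beta$ lie in one interval $[\frac i2,\frac{i+1}2]$ with $i\in\ZZ$.

\medskip\noindent
The triple $(E_\alpha,E_\gamma,E_\beta)$ is a strong exceptional collection, so there is no $\Ext^1$ between any two of its members. The bundles of \eqref{res} therefore satisfy
\begin{equation}\label{van}
\Ext^1(F,F)=\Ext^1(K,K)=\Ext^2(F,K)=0 .
\end{equation}
The last group is dual to $\Hom(K(3),F)$, which vanishes because each summand of $K(3)$ has larger slope than each summand of $F$.

\medskip\noindent
The Gaeta triangle presents $U$ as the cone of a morphism $[K\to E_{-\beta}^b][-1]\to E_{-\gamma}^m$ in case (a), $E_{-\gamma-3}^m\to W$ in case (b), and $K\to F$ in case (c). By \eqref{van}, the first comes from a map $K\to E_{-\gamma}^m$ and the second lifts to $E_{-\beta}^b$. So having a Gaeta triangle is the same as having a resolution \eqref{res}.

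\subsection{Free resolutions}
We refer to \cite[Chapters 1 and 4]{E}. An exact sequence $0\to P_1\to P_0\to V\to0$, with $P_0,P_1$ sums of line bundles, is the \textit{minimal free resolution} of $V$ if its matrix has no nonzero constant entry. Every vector bundle on $\PP^2$ has one. It is unique up to row and column operations, that is, up to automorphisms of $P_0$ and $P_1$.

\medskip\noindent
A bundle $V$ is \textit{$1$-regular} if $H^1(V)=H^2(V(-1))=0$. In that case $H^1(V(t))=0$ for all $t\ge0$, the summands of $P_0$ have degree $\ge-1$, and those of $P_1$ have degree $\ge-2$.

\medskip\noindent
We will work with complexes, in degrees $-1$ and $0$, of the form
\begin{equation}\label{shape}
X:\qquad \OO(-2)^j\oplus\OO(-1)^k\longrightarrow\OO(-1)^l\oplus\OO^h .
\end{equation}
Since $\chi(\Omega(\pm1))=0$ and $\chi(\Omega)=-1$, additivity gives
\begin{equation}\label{betti}
h=\chi(X),\qquad j=-\chi(X(-1)),\qquad k-l=\chi(\TT(-1),X).
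\end{equation}
We say that $X$ has \textit{type I} if $k=0$ and \textit{type II} if $l=0$. A resolution of either type is minimal, because its two terms share no line bundle. Up to a twist, a \textit{Gaeta resolution} is one of type I or II with $h>0$. Its Betti numbers are given by \eqref{betti}.

\medskip\noindent
There are no higher $\Ext$ groups among $\OO(-2)$, $\OO(-1)$ and $\OO$. Hence morphisms in $D^b(\PP^2)$ between complexes of sums of these bundles are chain maps modulo homotopy \cite{B}. For complexes $X=[X_1\xrightarrow{M}X_0]$ and $Y=[Y_1\xrightarrow{N}Y_0]$ of the form \eqref{shape}, this says that
\begin{equation}\label{ext}
\Ext^1(X,Y)=\Hom(X_1,Y_0)\big/\{\,uM+Nv \ :\ u\in\Hom(X_0,Y_0),\ v\in\Hom(X_1,Y_1)\,\}.
\end{equation}

\section{Gaeta triangles via free resolutions}\label{proof}

\noindent
In order to state the precise form of Theorem A, we borrow a term from \cite[Definition 1.1]{LLR24}.

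\begin{definition}
For vector bundles $F$ and $K$, possibly zero, let
\[
0\to P_1\xrightarrow{\ B\ }P_0\to F\to0\qquad\text{and}\qquad 0\to K\to Q_1\xrightarrow{\ A\ }Q_0\to0
\]
be the minimal free resolution of $F$ and the dual of that of $K^*$. Thus $P_\bullet\cong F$ and $Q_\bullet\cong K[1]$ in $D^b(\PP^2)$. An \textit{$(F,K)$-cone} is a map that reduces by row and column operations to
\[
M_C=\left(\begin{array}{c|c}0&A\\ \hline B&C\end{array}\right):\ P_1\oplus Q_1\longrightarrow Q_0\oplus P_0
\]
for some $C\in\Hom(Q_1,P_0)$.
\end{definition}

\noindent
From now on $F$ and $K$ are the bundles of \eqref{res}. We write $F=F'\oplus F''$ and $K=K'\oplus K''$ according to the two factors of the Gaeta triangle, so that $\zeta=\ch F'-\ch K'$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & (F',K') & (F'',K'')\\ \hline
\text{(a)} & (E_{-\gamma}^m,\,0) & (E_{-\beta}^b,\,E_{-\alpha-3}^a)\\
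\text{(b)} & (E_{-\beta}^b,\,E_{-\alpha-3}^a) & (0,\,E_{-\gamma-3}^m)\\
\text{(c)} & (E_{-\beta}^b,\,0) & (0,\,E_{-\alpha-3}^a)
\end{array}
\]

\begin{theorem}\label{main}
For any sheaf $U$ with character $\xi$, the following are equivalent.
\begin{enumerate}
\item[(i)] $U$ has a resolution \eqref{res}.
\item[(ii)] The minimal free resolution of $U$ has the Gaeta Betti diagram, and its map is an $(F,K)$-cone.
\item[(iii)] The minimal free resolution of $U$ has the Gaeta Betti diagram, and its map reduces to \eqref{block} with $M'$ an $(F',K')$-cone and $M''$ an $(F'',K'')$-cone.
\end{enumerate}
In \textup{(iii)}, the block $M'$ minimally resolves $E_{-\gamma}^m$, a sheaf $W$, or $E_{-\beta}^b$, in cases \textup{(a)}, \textup{(b)}, \textup{(c)} respectively. For each of the three pairs, the cones form a dense open subset of the space of all maps with the same source and target.
\end{theorem}

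\noindent
This implies Theorem A. Indeed, by \eqref{betti} the character $\zeta$ determines the source and target of the block $M'$ of a Gaeta resolution, and hence those of $M''$.

\subsection{The resolution of an exceptional bundle}

\begin{lem}\label{exc}
Let $E$ be an exceptional bundle of slope $\mu\in[0,1)$. Its minimal free resolution has the form \eqref{shape} with $h>0$. It has type I if $\mu<\frac12$, and type II if $\mu\ge\frac12$.
\end{lem}

\begin{proof}
Let $B:P_1\to P_0$ be the minimal free resolution. Stability and Serre duality give
\[
H^0(E(-1))=H^2(E)=H^2(E(-1))=\Ext^2(E,E(-1))=0 .
\]
Also $\chi(E)>0$, since $P(\mu)\ge1>\Delta(E)$. Hence the largest summand of $P_0$ is $\OO$, and by minimality all summands of $P_1$ have negative degree.

\medskip\noindent
As $\Ext^1(E,E)=0$, the bundle $E^*\otimes E$ is $1$-regular. So for $t\ge0$ we have $\Ext^1(E,E(t))=0$, and therefore
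\[
H^1(E(t))\subset\Ext^1(P_0,E(t))\hookrightarrow\Ext^1(P_1,E(t)).
\]
The group on the right is a sum of groups $H^1(E(t'))$ with $t'>t$. Descending induction from $t\gg0$ gives $H^1(E)=0$. Thus $E$ is $1$-regular, and its resolution has the form \eqref{shape}.

\medskip\noindent
By \eqref{ext} and $\Ext^1(E,E)=0$, every map $P_1\to P_0$ can be written as $uB+Bv$, and so has no nonzero constant entry. It follows that $k=0$ or $l=0$. It remains to find the sign of $k-l=\chi(\TT(-1),E)$. If $\mu<\frac12$, then $\Hom(\TT(-1),E)=\Ext^2(\TT(-1),E)=0$ by stability, so $k\le l$ and $k=0$. If $\mu\ge\frac12$, then
\[
k-l=2r(E)\big(P(\mu-\tfrac12)-\tfrac38-\Delta(E)\big)>2r(E)\big(1-\tfrac38-\tfrac12\big)>0,
\]
so $l=0$.
\end{proof}

\begin{cor}\label{type}
After twisting $F$ and $K$ by one line bundle, the complexes $P_\bullet$ and $Q_\bullet$ have the form \eqref{shape} and a common type, and $\OO$ is a summand of $P_0$.
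\end{cor}

\begin{proof}
If $\gamma\in\ZZ$, then $P_\bullet=[0\to F]$ and $Q_\bullet=[K\to0]$ involve at most three consecutive line bundles, those of $K$ being smaller than those of $F$. We twist so that the largest is $\OO$.

\medskip\noindent
Otherwise we twist by $\OO(d)$, where $d=\lceil\gamma\rceil$. The summands of $F$ now have slope $d-\beta$ or $d-\gamma$, in $[0,1)$, so Lemma \ref{exc} applies to them. The summands of $K$ are bundles $G(-3)$ with $G$ exceptional of slope $d-\gamma$ or $d-\alpha$, in $(0,1]$. The complex $Q_\bullet$ of $G(-3)$ is obtained from the resolution of $G^*(1)$ by applying $\mathcal{H}om(-,\OO(-2))$, which preserves the form \eqref{shape} and exchanges the types. By Lemma \ref{exc}, it has type I if $\mu(G)\le\frac12$ and type II if $\mu(G)>\frac12$.

\medskip\noindent
By \S\ref{excprelim}, there are three possibilities for $d-\beta<d-\gamma<d-\alpha$. If they lie in $[0,\frac12]$, every summand has type I. If they lie in $[\frac12,1]$, every summand has type II. If they are $0,\frac12,1$, the outer two contribute $[0\to\OO]$ and $[\OO(-2)\to0]$, which have both types, and the middle one contributes to at most one of $F$ and $K$.
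\end{proof}

\noindent
Theorem \ref{main} is unaffected by twisting, so we fix the twist of Corollary \ref{type}. Formula \eqref{ext} then applies to $P_\bullet$, $Q_\bullet$ and their summands.

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{Equivalence of \textup{(i)} and \textup{(ii)}.} Given $C:Q_1\to P_0$, let $f_C$ be the composition $K\hookrightarrow Q_1\xrightarrow{C}P_0\twoheadrightarrow F$. Since $\Hom(K,F)=\Ext^1(Q_\bullet,P_\bullet)$, formula \eqref{ext} shows that every map $K\to F$ is some $f_C$. The complex $M_C$ has $P_\bullet$ as a subcomplex with quotient $Q_\bullet$, so the snake lemma gives an exact sequence
\begin{equation}\label{snake}
0\longrightarrow\ker M_C\longrightarrow K\xrightarrow{\ f_C\ }F\longrightarrow\coker M_C\longrightarrow0 .
\end{equation}
Hence $U$ has a resolution \eqref{res} if and only if some $M_C$ is a free resolution of $U$. By Corollary \ref{type}, such a resolution has type I or II with $h>0$, so it is minimal and is a Gaeta resolution. Its terms depend only on $F$ and $K$, so they are the same as for the general sheaf in $M(\xi)$.

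\medskip\noindent
\textit{Equivalence of \textup{(ii)} and \textup{(iii)}.} In case (c) the two conditions are identical. Write $B=B'\oplus B''$ and $A=A'\oplus A''$ according to the decompositions of $F$ and $K$. Condition (iii) says that the map reduces to
\[
\left(\begin{array}{c|cc}0&0&A\\ 0&B''&*\\ \hline B'&D&*\end{array}\right)\ \text{ in case (a)},\qquad
\left(\begin{array}{cc|c}0&0&A''\\ \hline 0&A'&D\\ B&*&*\end{array}\right)\ \text{ in case (b)},
\]
and (ii) says the same with $D=0$. By \eqref{van}, $\Ext^1(F'',F')=\Ext^1(K'',K')=0$. So \eqref{ext} gives $D=uB''+B'v$ in case (a) and $D=uA''+A'v$ in case (b). One row operation and one column operation now remove $D$, and otherwise change only the starred blocks.

\medskip\noindent
\textit{The block $M'$.} In cases (a) and (c), it is the minimal free resolution of $F'$ by definition. In case (b), it is injective with no nonzero constant entry, being a subcomplex of a minimal free resolution. By \eqref{snake} for the pair $(F',K')$, it resolves the cokernel $W$ of an injection $E_{-\alpha-3}^a\to E_{-\beta}^b$.

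\medskip\noindent
\textit{Cones are general.} The $(F,K)$-cones form the image of the morphism $\Phi(g_0,C,g_1)=g_0M_Cg_1$, where $g_0$ and $g_1$ range over the automorphisms of the target and of the source. The differential of $\Phi$ at $(1,C,1)$ is
\[
(u,\dot C,v)\longmapsto uM_C+M_Cv+\begin{pmatrix}0&0\\0&\dot C\end{pmatrix}.
\]
Modulo its image, we can clear the four blocks of any map $P_1\oplus Q_1\to Q_0\oplus P_0$ in turn, by \eqref{ext} and \eqref{van}:
\begin{itemize}
\item the block $P_1\to Q_0$, using $u:P_0\to Q_0$ and $v:P_1\to Q_1$, as $\Ext^1(P_\bullet,Q_\bullet)=\Ext^2(F,K)=0$;
\item the block $P_1\to P_0$, using $u\in\End P_0$ and $v\in\End P_1$, as $\Ext^1(F,F)=0$;
\item the block $Q_1\to Q_0$, using $u\in\End Q_0$ and $v\in\End Q_1$, as $\Ext^1(K,K)=0$;
\item the block $Q_1\to P_0$, using $\dot C$.
\end{itemize}
No step disturbs a block cleared earlier. So the differential is surjective at $(1,C,1)$, and by equivariance everywhere. Thus $\Phi$ is smooth, and its image is a nonempty open subset of a vector space. The pairs $(F',K')$ and $(F'',K'')$ inherit \eqref{van}, so the argument covers them too.
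\end{proof}

\section{Explicit Examples}\label{examples}

\noindent
We now show that the condition on $M''$ cannot be dropped, in any of the three cases. The mechanism, a dependent triple of linear forms, is dual to the one discussed for seven points in \cite[\S1]{LLR24}.

\medskip\noindent
For the ideal sheaf $\mathcal{I}_Z$ of $n$ points, the controlling slope is the exceptional slope $\gamma$ with $|\mu_0-\gamma|<x_\gamma$, where $\mu_0=\frac12(\sqrt{8n+5}-3)$ and $x_\gamma=\frac12\big(3-\sqrt{5+8\Delta(E_\gamma)}\big)$; see \cite{CHW}. In the table, $K$, $F$ and the Gaeta diagram $\OO(-2)^j\to\OO(-1)^l\oplus\OO^h$ refer to $\mathcal{I}_Z(d)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c|c|c}
 & n & \mu_0\approx & \gamma & x_\gamma\approx & \chi(E_{-\gamma},\mathcal{I}_Z) & d & K & F & (j,l,h)\\ \hline
\text{(a)} & 163 & 16.590 & 83/5 & 0.013 & 1 & 17 & \Omega(-1)^3 & \OO^2\oplus E_{2/5} & (10,3,8)\\
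\text{(b)} & 32 & 6.578 & 13/2 & 0.086 & -1 & 7 & \Omega(-1)\oplus\OO(-2) & \OO^4 & (4,1,4)\\
\text{(c)} & 18 & 4.603 & 23/5 & 0.013 & 0 & 5 & \Omega(-1) & \OO^3 & (3,1,3)
\end{array}
\]
By Lemma \ref{exc} and \eqref{betti}, the bundle $E_{2/5}$ is resolved by a map $\OO(-2)\to\OO^6$. Its entries form a basis of the quadrics, as $E_{2/5}$ is indecomposable. In particular $F$ is globally generated in all three rows.

\medskip\noindent
Let $L:\OO(-2)^j\to\OO(-1)^l$ be, respectively,
\[
\begin{pmatrix}0&x&y&z&0&0&0&0&0&0\\ 0&0&0&0&x&y&z&0&0&0\\ 0&0&0&0&0&0&0&x&y&0\end{pmatrix},\qquad
\begin{pmatrix}0&x&y&0\end{pmatrix},\qquad \begin{pmatrix}x&y&0\end{pmatrix}.
\]
Let $N:\OO(-2)^j\to\OO^h$ be general, and let $U$ be the cokernel of $M=\binom{L}{N}$. Away from the point $x=y=0$, the map $L$ is surjective, and its kernel is a subbundle of rank $h-1$ on which a general $N$ drops rank in codimension two. So $M$ drops rank at finitely many points. By the Hilbert--Burch theorem, $U=\mathcal{I}_Z(d)$ with $d=2j-l$ and $Z$ of length $\binom{d+2}{2}-h=n$. Thus $U$ is stable and has the Gaeta Betti diagram.

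\medskip\noindent
The map $M$ contains the block $M'$ required in \cite[Theorems A and 3.2]{LLR21}. In case (a), the eight quadrics of the first column span all quadrics, so this column reduces to the resolution of $E_{2/5}$. In case (b), the first column is a resolution $0\to\OO(-2)\to\OO^4\to W\to0$. In case (c), the block is $0\to\OO^3$.

\medskip\noindent
However, the cokernel of the evaluation map $H^0(U)\otimes\OO=\OO^h\to U$ is $\coker L\neq0$. So $U$ is not globally generated. It is therefore not a quotient of $F$, and it has no Gaeta triangle.

\end{document}
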